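# Hyperbolic Metrics and the Complexity of Landau's Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $n$ binary digits of Landau's constant can be computed in polynomial time with an NP oracle, hence in polynomial space and in time $2^{n^{O(1)}}$. The previously known algorithm rests on a search of doubly exponential size. We also show that Landau's constant is attained, up to an error $2^{-n}$, by a function omitting a doubly periodic set with $O(n^2)$ points per period. Both results come from a uniform bound on the number of values that an extremal function omits in a unit disc, combined with exponential screening for the hyperbolic metric.

*Subject Classification (AMS 2020)*: 30C25, 30F45, 03D78, 68Q15

**Contents.** 1. Introduction. 2. Reduction of Landau's Problem to Finitely Many Punctures. 3. Short Certificates for Landau's Constant. Appendix A. Hyperbolic Metrics near a Puncture.

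## 1. Introduction

### 1.1. Background and Motivations

For a holomorphic function $f$ on the unit disc $\mathbb D$, let $\ell(f)$ be the supremum of the radii of discs contained in $f(\mathbb D)$. Landau's constant [11] is
$$L:=\inf\{\ell(f): f'(0)=1\}.$$
Ahlfors [1] proved that $L\ge 1/2$. Rademacher [12] obtained an upper bound from the universal covering of the complement of a hexagonal lattice, and conjectured that it is sharp:
$$\boxed{L\overset{?}{=}\frac{\Gamma(1/3)\Gamma(5/6)}{\Gamma(1/6)}=0.54325\ldots}$$

This conjecture is open. Baernstein and Vinson [2] proved local minimality results for the hexagonal configuration. Chen and Shiba [5] raised the lower bound to $\frac12+2\cdot10^{-8}$, and Wikström [15] recently reached $L>0.51$ with computer assistance. The parallel conjecture of Ahlfors and Grunsky for Bloch's constant has been disproved by Zhang [16].

Without a formula for $L$, one may ask how hard it is to compute. Rettinger [14] proved that $L$ is a computable real number, following his earlier work on Bloch's constant [13], and left its complexity open. His method searches through approximations to all normalized functions. At accuracy $\varepsilon$ such a search involves a power of $1/\varepsilon$ free Taylor coefficients, so its cost is doubly exponential in the number of digits. By contrast, Rademacher's conjecture would make $L$ computable in polynomial time.

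In this article we settle the question of whether a single exponential suffices. More precisely, we reduce the computation of $L$ to a problem in NP. We do not prove that $L$ is computable in polynomial time, and we do not decide Rademacher's conjecture.

### 1.2. Notations and Statement of Results

We write $D(a,r)$ for an open disc and $\langle z,w\rangle:=\operatorname{Re}(z\overline w)$. All implied constants are absolute.

Let $E\subset\mathbb C$ be closed, with at least two points. We denote by $d_E$ the distance to $E$, and call $E$ *$\varrho$-dense* if $d_E\le\varrho$ everywhere. We denote by $\lambda_E$ the density of the hyperbolic metric on each component of $\mathbb C\smallsetminus E$, normalized by $\Delta\log\lambda_E=4\lambda_E^2$. It increases with $E$. The Schwarz lemma and the existence of universal covering maps give
$$L=\inf\{\lambda_E(0): E\text{ is 1-dense},\ 0\notin E\}.\tag{1.2.1}$$
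By scaling, $L\le\varrho\lambda_E(0)$ whenever $E$ is $\varrho$-dense and $0\notin E$.

We use four classical facts.

**(H1)** (Ahlfors' lemma [1].) Let $\sigma>0$ be continuous on $\mathbb C\smallsetminus E$. Suppose that near each point there is a smooth function $\sigma_0$ with $0<\sigma_0\le\sigma$, equal to $\sigma$ at that point, such that $\Delta\log\sigma_0\ge4\sigma_0^2$. Then $\sigma\le\lambda_E$.

**(H2)** (Ahlfors [1].) If $E$ is $\varrho$-dense, then $1/\lambda_E\le 2d_E\log(e\varrho/d_E)\le2\varrho$.

**(H3)** (See Hempel [9].) If $x,y\in E$, $z\notin E$ and $|z-x|=|y-x|=r>0$, then
$$\lambda_E(z)\ge \frac{2\pi^2}{\Gamma(1/4)^4\,r}>\frac1{9r}.$$

**(H4)** The hyperbolic density of the annulus $r/\kappa<|z-x|<\kappa r$ equals $\pi/(4r\log\kappa)$ on the circle $|z-x|=r$.

For a real $C^2$ function $p$ we put $\mathcal N[p]:=|\nabla p|^2-p\,\Delta p$. This equals $-p^2\Delta\log p$ where $p>0$, and
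$$\mathcal N[1/\lambda_E]=4,\qquad \mathcal N[pq]=q^2\mathcal N[p]+p^2\mathcal N[q].\tag{1.2.2}$$

Our results are as follows.

**Theorem 1.2.1** (Complexity of Landau's Constant). *There is an algorithm which, given $n$, finds a rational number $q$ with $L\le q\le L+2^{-n}$, using $n^{O(1)}$ bit operations and $O(n)$ queries to an NP oracle. In particular, such a number can be found without an oracle in space $n^{O(1)}$ and time $2^{n^{O(1)}}$.*

**Theorem 1.2.2** (Exponentially Good Periodic Approximations). *For each integer $n\ge4$ there is a 1-dense doubly periodic set $F$, with $O(n^2)$ points per period, such that*
$$L\le\lambda_F(0)\le L+2^{-n}.$$

Thus, if Rademacher's conjecture fails by a margin $\eta$, it already fails on a torus with $O(\log^2(1/\eta))$ punctures.

### 1.3. Plan of the Proof

Ko [10] and Friedman [8] related the maximization of polynomial-time computable functions on an interval to the class NP. Our final bisection argument follows their scheme. To use it, we need nearly extremal sets in Eq. 1.2.1 with short descriptions, and short proofs of upper bounds for their hyperbolic metrics.

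A general 1-dense set cannot be thinned efficiently. For example, take a family of parallel lines at distance 2. Any $(1+\varepsilon)$-dense subset needs at least a constant times $\varepsilon^{-1/2}$ points per unit area.

In §§2.1–2.2 we show that this does not happen for an extremal set. If a cluster of boundary points could be shrunk without destroying 1-density, then shrinking it would lower the hyperbolic metric. The obstruction to shrinking singles out a direction at each scale, and widely separated scales give different directions. This bounds the number of scales, and hence the number of points. In §2.3 we discard the distant points and prove Theorem 1.2.2.

In §3 we describe certificates consisting of piecewise rational functions that satisfy a differential inequality. We show that they can be checked in polynomial time, and that certificates of polynomial length reach accuracy $2^{-n}$. This proves Theorem 1.2.1. An estimate near a puncture is deferred to Appendix A.

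## 2. Reduction of Landau's Problem to Finitely Many Punctures

We begin by fixing an extremal set.

**Lemma 2.0.1** (An Extremal Set). *There is a 1-dense set $E_*$ such that $\Omega:=\mathbb C\smallsetminus E_*$ is connected, $\lambda_{E_*}(0)=L$, and $d_{E_*}(0)>1/2$.*

*Proof.* Take a minimizing sequence $E_k$ in Eq. 1.2.1. Let $f_k$ be a universal covering of the component of $\mathbb C\smallsetminus E_k$ containing $0$, with $f_k(0)=0$. By (H2), we have $|f_k'(z)|\le2/(1-|z|^2)$. A subsequence therefore converges locally uniformly to a function $f$ with $|f'(0)|=1/L$.

By Hurwitz's theorem, every compact subset of $f(\mathbb D)$ lies in $f_k(\mathbb D)$ for large $k$ in this subsequence. Hence $E_*:=\mathbb C\smallsetminus f(\mathbb D)$ is 1-dense. The Schwarz lemma gives $\lambda_{E_*}(0)\le L$, so equality holds.

If $d_{E_*}(0)\le1/2$, then (H2) would give $L\ge1/(1+\log2)>0.59$, contrary to Rademacher's upper bound. ∎

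Throughout §2 we set
$$\kappa:=2000,\qquad r_0:=\frac1{32\kappa^3}.$$
Note that $\pi/(4\log\kappa)<1/9$.

### 2.1. Excision of Clusters

The next proof compares an annulus with a twice-punctured plane, as in the estimates of Beardon and Pommerenke [4].

**Lemma 2.1.1** (Shrinking a Cluster Lowers the Metric). *Let $x,y\in\partial\Omega$ and $0<r:=|x-y|\le r_0$. Put*
$$E':=\bigl(E_*\smallsetminus D(x,\kappa r)\bigr)\cup\overline{D(x,r/\kappa)}.$$
*Then $\lambda_{E'}(0)<L$. Consequently, $E'$ is not 1-dense.*

*Proof.* The annulus $r/\kappa<|z-x|<\kappa r$ is disjoint from $E'$. By (H3) and (H4),
$$\lambda_{E'}(z)<\frac1{9r}<\lambda_{E_*}(z)\qquad(z\in\Omega,\ |z-x|=r).\tag{2.1.1}$$

The set $\Omega\smallsetminus D(x,r)$ is also disjoint from $E'$. Define $\sigma:=\max(\lambda_{E_*},\lambda_{E'})$ on this set, and $\sigma:=\lambda_{E_*}$ on the rest of $\Omega$. By Eq. 2.1.1, $\sigma$ agrees with $\lambda_{E_*}$ near every point of $\Omega$ on the circle $|z-x|=r$. So (H1) applies, and gives $\lambda_{E'}\le\lambda_{E_*}$ on $\Omega\smallsetminus D(x,r)$.

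Since $|x|>1/2>r$, the origin lies in a component $W$ of $\Omega\smallsetminus\overline{D(x,r)}$. On $W$, the function $w:=\log(\lambda_{E'}/\lambda_{E_*})$ is non-positive and satisfies $\Delta w=cw$ for a continuous function $c\ge0$. If $w(0)=0$, the strong maximum principle gives $w\equiv0$ on $W$.

However, $\Omega$ is connected and meets $D(x,r)$. So $\partial W$ contains a point of $\Omega$ on the circle $|z-x|=r$, where $w<0$ by Eq. 2.1.1. Hence $w(0)<0$. The last assertion follows from Eq. 1.2.1. ∎

**Proposition 2.1.2** (Directions Attached to Scales). *Let $x,y\in\partial\Omega$ and $0<r:=|x-y|\le r_0$. There exist a point $a\in D(x,\kappa r)$ and a unit vector $\nu$ such that $a\in E_*$ and*
$$\langle a-x,\nu\rangle\ge\frac r{2\kappa},\tag{2.1.2}$$
$$\langle z-a,\nu\rangle\le|z-a|^2\qquad\text{for all }z\in E_*.\tag{2.1.3}$$

*Proof.* By Lemma 2.1.1 there is a point $c$ with $d_{E'}(c)>1$. In particular, $|c-x|>1+r/\kappa$.

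Let $a$ be a point of $E_*$ nearest to $c$, and put $t:=|c-a|\le1$. Then $a\notin E'$, so $a\in D(x,\kappa r)$. It follows that $t>1-\kappa r>1/2$. Set $\nu:=(c-a)/t$.

For $z\in E_*$, the inequality $|z-c|\ge t$ reads $2t\langle z-a,\nu\rangle\le|z-a|^2$. This implies Eq. 2.1.3. Next,
$$t^2+2t\langle a-x,\nu\rangle+|a-x|^2=|c-x|^2>\left(t+\frac r\kappa\right)^2,$$
so $\langle a-x,\nu\rangle>r/\kappa-\kappa^2r^2\ge r/(2\kappa)$. ∎

### 2.2. A Uniform Bound for the Number of Punctures

**Lemma 2.2.1** (Each Point Sees Boundedly Many Scales). *Put $J:=26\kappa^2$. There are no points $x,y_0,\dots,y_J\in\partial\Omega$ whose distances $\tau_j:=|x-y_j|$ satisfy*
$$\tau_0\le r_0,\qquad 0<\tau_{j+1}\le\frac{\tau_j}{8\kappa^2}\quad(0\le j<J).$$

*Proof.* Suppose that such points exist. Let $(a_j,\nu_j)$ be given by Proposition 2.1.2 for the pair $(x,y_j)$. For $i<j$, Eq. 2.1.3 yields
$$\langle a_i-x,\nu_j\rangle\le|a_i-a_j|^2+|a_j-x|\le(2\kappa\tau_i)^2+\kappa\tau_j\le\frac{\tau_i}{4\kappa}.$$
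Together with Eq. 2.1.2, this gives
$$\kappa\tau_i\,|\nu_i-\nu_j|\ge\langle a_i-x,\nu_i-\nu_j\rangle\ge\frac{\tau_i}{4\kappa}.$$
So the $J+1$ unit vectors $\nu_j$ have mutual distances at least $1/(4\kappa^2)$. The unit circle has room for at most $8\pi\kappa^2<J$ such vectors, a contradiction. ∎

**Proposition 2.2.2** (Counting Punctures). *Every disc of radius $R\ge1$ contains $O(R^2)$ points of $E_*$.*

*Proof.* Put $M:=(24\kappa^2)^2$. Suppose that a finite set $S_0\subset\partial\Omega$ has diameter at most $r_0$ and more than $M^J$ points.

A set of diameter $D$ lies in a square of side $D$. Cutting this square into $M$ equal squares produces pieces of diameter less than $D/(16\kappa^2)$. By the pigeonhole principle, there are sets $S_0\supset S_1\supset\dots\supset S_J$, with diameters $D_j$, such that
$$\#S_j>M^{J-j},\qquad 0<D_{j+1}\le \frac{D_j}{16\kappa^2}.$$
Fix $x\in S_J$. Each $S_j$ contains a point $y_j$ with $D_j/2\le|x-y_j|\le D_j$. These points contradict Lemma 2.2.1.

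Hence every set of diameter at most $r_0$ contains at most $M^J$ points of $\partial\Omega$. This gives the asserted count for $\partial\Omega$.

In particular, $\partial\Omega$ is locally finite, so $\mathbb C\smallsetminus\partial\Omega$ is connected. Since $\Omega$ is open and closed in this set, we conclude that $E_*=\partial\Omega$. ∎

### 2.3. Exponential Screening and Periodic Approximations

For an integer $n\ge4$, put
$$R:=4n,\qquad\varphi(z):=\left(\frac{R^2+|z|^2}{2R^2}\right)^n,\qquad\chi:=1-\varphi.\tag{2.3.1}$$
Then $\chi(0)=1-2^{-n}$, and $\chi=0$ on the circle $|z|=R$. Differentiation gives
$$|\nabla\varphi|\le\frac nR\,\varphi=\frac\varphi4,\qquad0\le\Delta\varphi\le\frac{4n+n^2}{R^2}\,\varphi\le\frac\varphi8.$$
On $\overline{D(0,R)}$ we have $0<\varphi\le1$, and therefore
$$\mathcal N[\chi]=|\nabla\varphi|^2+(1-\varphi)\Delta\varphi\le\frac\varphi8.\tag{2.3.2}$$

**Proposition 2.3.1** (Screening). *Let $E$ be 1-dense. Let $F$ be a closed set with at least two points such that $F\cap\overline{D(0,R)}\subset E$. Then $\chi\lambda_F\le\lambda_E$ on $D(0,R)\smallsetminus E$.*

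*Proof.* Define $\sigma:=\max(\lambda_E,\chi\lambda_F)$ on $\overline{D(0,R)}\smallsetminus E$, and $\sigma:=\lambda_E$ on the rest of $\mathbb C\smallsetminus E$. This function is continuous, because $\chi$ vanishes on $|z|=R$.

Near a point where $\sigma_0:=\chi\lambda_F$ exceeds $\lambda_E$, we have $\sigma_0>1/2$ by (H2). Since $1-\chi^2\ge\varphi$, Eq. 2.3.2 gives
$$\Delta\log\sigma_0-4\sigma_0^2=\frac{4\sigma_0^2(1-\chi^2)-\mathcal N[\chi]}{\chi^2}>0$$
there. At all other points we may take $\lambda_E$ as the supporting function in (H1). Thus $\sigma\le\lambda_E$. ∎

*Proof of Theorem 1.2.2.* Let $Q$ be the closed square $|\operatorname{Re}z|,|\operatorname{Im}z|\le R+4$. Let $F_0$ consist of $E_*\cap\overline{D(0,R+2)}$ and the Gaussian integers in $Q$ of modulus greater than $R$. By Proposition 2.2.2, it has $O(n^2)$ points.

A point of $Q$ with modulus at most $R+1$ lies within distance 1 of the first part of $F_0$. Every other point of $Q$ lies within distance $1/\sqrt2$ of the second part. Hence
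$$F:=F_0+(2R+8)\mathbb Z[i]$$
is 1-dense. Also $F\cap\overline{D(0,R)}\subset E_*$. Eq. 1.2.1 and Proposition 2.3.1 now give
$$L\le\lambda_F(0)\le\frac{L}{1-2^{-n}}\le L+2^{-n}.\qquad∎$$

## 3. Short Certificates for Landau's Constant

We now turn upper bounds for hyperbolic metrics into finitely many polynomial inequalities. A puncture cannot simply be replaced by a hole of radius $s$, since the resulting error decays only like a power of $1/\log(1/s)$. We impose a boundary condition on a small circle instead, based on the following estimate (see Appendix A).

**Lemma 3.0.1** (Flux at a Puncture). *Suppose that $E\cap D(a,\delta)=\{a\}$ and $0<r:=|z-a|\le\delta/10$. Then*
$$\bigl|1+\langle z-a,\nabla\log\lambda_E(z)\rangle-2r\lambda_E(z)\bigr|\le\frac{11r}\delta.$$

### 3.1. Definition and Verification of Certificates

A *patch function* is specified by finitely many triples $(\zeta_j,\rho_j,P_j)$. Here $\zeta_j\in\mathbb Q(i)$, $\rho_j\in\mathbb Q_{>0}$, and $P_j$ is a polynomial in $\operatorname{Re}z,\operatorname{Im}z$ with rational coefficients, written in dense form. On $\bigcup_jD(\zeta_j,\rho_j)$ these data define the $C^2$ function
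$$p:=\frac{\sum_jb_jP_j}{\sum_jb_j},\qquad b_j(z):=\left[\max\left(0,\,1-\frac{|z-\zeta_j|^2}{\rho_j^2}\right)\right]^3.\tag{3.1.1}$$

A *certificate* consists of

- positive rational numbers $R,\varrho,\delta,s$ with $10s\le\delta\le1$;
- a finite set $A\subset\mathbb Q(i)$ whose points have mutual distances at least $\delta$;
- a patch function $p$.

With $K:=\overline{D(0,R)}\smallsetminus\bigcup_{a\in A}D(a,s)$, these data must satisfy the following conditions.

**(C1) (Covering)** The discs $\overline{D(a,\varrho)}$, $a\in A$, cover $\overline{D(0,R+2)}$. The discs $D(\zeta_j,\rho_j)$ cover $K$. Moreover, $0\in K$ and $p(0)>0$.

**(C2) (Differential Inequality)** $\mathcal N[p]\le4$ on $K$.

**(C3) (Outer Boundary)** $p(z)\le0$ for $z\in K$ with $|z|=R$.

**(C4) (Inner Boundaries)** For $a\in A$ and $z\in K$ with $|z-a|=s$,
$$\left(1+\frac{11s}\delta\right)p(z)-\langle z-a,\nabla p(z)\rangle\le2s.$$

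The *value* of the certificate is the rational number $\varrho/p(0)$.

**Proposition 3.1.1** (Soundness). *The value of every certificate is at least $L$.*

*Proof.* By (C1), the set $F:=A\cup\{|z|\ge R+2\}$ is $\varrho$-dense. Write $\lambda:=\lambda_F$. Since $L\le\varrho\lambda(0)$, it suffices to prove that $p\lambda\le1$ on $K$.

Suppose that the maximum of $p\lambda$ on the compact set $K$ exceeds 1 and is attained at $z$. Then $p(z)>0$, so $|z|<R$ by (C3). Put $w:=\log(p\lambda)$ near $z$.

If $z$ is an interior point of $K$, then (C2) gives the contradiction
$$0\ge\Delta w=4\lambda^2-\frac{\mathcal N[p]}{p^2}\ge4\lambda^2-\frac4{p^2}>0.$$

Otherwise $|z-a|=s$ for some $a\in A$. The vector $z-a$ points into $K$ at $z$, so $\langle z-a,\nabla w\rangle\le0$. On the other hand, $F\cap D(a,\delta)=\{a\}$. Lemma 3.0.1 and (C4) give
$$\langle z-a,\nabla w\rangle\ge\left(-1+2s\lambda-\frac{11s}\delta\right)+\left(1+\frac{11s}\delta-\frac{2s}p\right)=2s\left(\lambda-\frac1p\right)>0,$$
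again a contradiction. ∎

**Proposition 3.1.2** (Verification). *Whether given data form a certificate can be decided in time polynomial in their length.*

*Proof.* We use the following consequence of cylindrical algebraic decomposition [6], [3, Chap. 11]. Given finitely many polynomials in two real variables, with rational coefficients in dense form, one can list all the sign vectors that they realize in polynomial time.

Apply this first to the polynomials $\beta_j:=1-|z-\zeta_j|^2/\rho_j^2$. Fix a realized sign vector, and let $I$ be the set of indices with $\beta_j>0$. If $I\ne\emptyset$, then at every point with this sign vector, the function $p$ and its derivatives of order at most 2 agree with those of
$$\frac{\sum_{j\in I}\beta_j^3P_j}{\sum_{j\in I}\beta_j^3}.$$
Indeed, each omitted $b_j$ vanishes there together with its first two derivatives.

Clear the positive denominator. A violation of (C1)–(C4) at such a point then becomes a Boolean combination of sign conditions on bivariate polynomials of polynomial size. For $I=\emptyset$, only (C1) needs to be tested. A second application of the quoted result decides whether a violation exists. ∎

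### 3.2. Construction of Nearly Optimal Certificates

**Proposition 3.2.1** (Completeness). *For all sufficiently large $n$, there is a certificate of length $n^{O(1)}$ whose value is at most $L+4\cdot2^{-n}$.*

*Proof.* Let $R=4n$, $\varphi$ and $\chi$ be as in Eq. 2.3.1, and set
$$\varepsilon:=2^{-n},\qquad\delta:=\varepsilon,\qquad s:=\varepsilon^6,\qquad\eta:=\varepsilon^{20},\qquad\varrho:=1+3\varepsilon.$$

**(a) The punctures.** Let $E_1$ be a maximal subset of $E_*$ whose points have mutual distances at least $2\varepsilon$. Then $E_1$ is $(1+2\varepsilon)$-dense, and in particular 2-dense. Put $d:=d_{E_1}$ and $p_0:=1/\lambda_{E_1}$. Monotonicity and (H2) give
$$p_0(0)\ge\frac1L,\qquad p_0\le4,\qquad p_0=O(\sqrt d).\tag{3.2.1}$$

Round each $a_0\in E_1\cap\overline{D(0,R+4)}$ to a point $a\in\eta\mathbb Z[i]$ with $|a-a_0|\le\eta$, and let $A$ be the set of rounded points. By Proposition 2.2.2, $\#A=O(n^2)$. The points of $A$ have mutual distances at least $\delta$, and the discs $\overline{D(a,\varrho)}$ cover $\overline{D(0,R+2)}$. We have $s/2\le d\le2$ on $K$, and $0\in K$ by Lemma 2.0.1.

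**(b) Local form of $p_0$.** Fix $\zeta\notin E_1$. On $D(\zeta,d(\zeta))$, choose an inverse branch $g$ of a universal covering $\mathbb D\to\mathbb C\smallsetminus E_1$, with $g(\zeta)=0$. This function is univalent, and $|g'(\zeta)|=1/p_0(\zeta)\ge1/4$. By Koebe's distortion theorem, $|g'|\ge1/27$ on $D(\zeta,d(\zeta)/2)$. On that disc,
$$p_0=\frac{1-|g|^2}{|g'|}=|U|^2-|V|^2,\qquad U:=(g')^{-1/2},\quad V:=gU,\tag{3.2.2}$$
where $U$ and $V$ are holomorphic and bounded by 6. By Cauchy's estimates, the derivatives of $p_0$ of order $k\le2$ are $O(s^{-k})$ on $K$.

**(c) A function satisfying (C2) and (C4) strictly.** Put $p_1:=(1-\varepsilon)\chi p_0$. By Eqs. 1.2.2, 2.3.2 and 3.2.1, on $K$ we have
$$\mathcal N[p_1]\le(1-\varepsilon)^2\left[4(1-\varphi)^2+2\varphi\right]\le4-4\varepsilon.\tag{3.2.3}$$

Now let $z\in K$ with $|z-a|=s$, where $a$ is the rounding of $a_0$. Then $r:=|z-a_0|=s+O(\eta)$, and $p_0(z)=O(\varepsilon^3)$ by Eq. 3.2.1. Multiplying the inequality of Lemma 3.0.1 by $p_0$, we obtain
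$$p_0-\langle z-a_0,\nabla p_0\rangle\le2r+\frac{11rp_0}\delta=2s+O(\varepsilon^2s).$$
Each of the three quantities
$$\frac{sp_0}\delta,\qquad sp_0|\nabla\chi|,\qquad|a-a_0|\,|\nabla p_0|$$
is also $O(\varepsilon^2s)$. Since $0\le\chi\le1$, it follows that for large $n$,
$$\left(1+\frac{11s}\delta\right)p_1-\langle z-a,\nabla p_1\rangle\le2(1-\varepsilon)s+O(\varepsilon^2s)\le2s-\varepsilon s.\tag{3.2.4}$$

**(d) The patches.** For $z\in K$, let $t$ be the integer power of 2 with $t\le d(z)<2t$. Choose $\zeta\in\frac t{64}\mathbb Z[i]$ with $|z-\zeta|\le t/64$, and put $\rho:=t/16$. Then
$$|z-\zeta|\le\frac\rho4,\qquad d(\zeta)\ge8\rho,\qquad\rho>\frac s{64}.$$
There are $O(n)$ possible values of $t$. Each $\zeta$ lies within distance $3t$ of one of the $O(n^2)$ points $a_0$. So only $m=O(n^3)$ different pairs $(\zeta_j,\rho_j)$ arise. The corresponding weights in Eq. 3.1.1 satisfy $\sum_jb_j\ge(15/16)^3$ on $K$.

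On the $j$-th patch, expand the functions $U,V$ of Eq. 3.2.2 in the variable $\xi:=(z-\zeta_j)/\rho_j$. They are bounded by 6 on $|\xi|<4$, so their $k$-th Taylor coefficients have modulus at most $6\cdot4^{-k}$. Truncate both series at degree $N:=50n$ and round the coefficients to $4^{-N}\mathbb Z[i]$. Call the resulting polynomials $U_j,V_j$.

On $|\xi|\le1$, the errors and their first two $\xi$-derivatives are $O(N^34^{-N})=O(2^{-N})$. Hence $|U_j|^2-|V_j|^2$ differs from $p_0$ by $O(s^{-2}2^{-N})$ in the $C^2$ norm on $D(\zeta_j,\rho_j)$.

Let $p$ be the patch function with
$$P_j:=(1-\varepsilon)\,\chi\,\bigl(|U_j|^2-|V_j|^2\bigr).$$
On $K$, each quotient $b_j/\sum_kb_k$ has $C^2$ norm $O(m^2s^{-2})$, and $\chi$ has $C^2$ norm $O(1)$. Therefore, for large $n$,
$$\|p-p_1\|_{C^2(K)}=O\bigl(m^3s^{-4}2^{-N}\bigr)=O\bigl(n^9\varepsilon^{26}\bigr)\le\eta.\tag{3.2.5}$$

**(e) Conclusion.** By Eq. 3.2.5 and part (b), we have $\mathcal N[p]-\mathcal N[p_1]=O(\eta s^{-2})=O(\varepsilon^8)$ on $K$. So (C2) follows from Eq. 3.2.3. Similarly, (C4) follows from Eq. 3.2.4, because the margin $\varepsilon s=\varepsilon^7$ is much larger than $\eta$. Condition (C3) holds because $\chi$ vanishes on $|z|=R$. Finally,
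$$p(0)\ge\frac{(1-\varepsilon)^2}L-\eta\ge\frac{1-3\varepsilon}L.$$
This completes (C1), and shows that the value is at most
$$L\,\frac{1+3\varepsilon}{1-3\varepsilon}\le L+4\varepsilon$$
for large $n$.

The certificate has $O(n^2)$ punctures and $O(n^3)$ patches. Each $P_j$ has degree $O(n)$ and coefficients of $O(n^2)$ bits. Its length is therefore polynomial in $n$. ∎

### 3.3. The Algorithm

*Proof of Theorem 1.2.1.* Fix an integer $n_0$ and a polynomial $\Pi$ such that, for every $k\ge n_0$, Proposition 3.2.1 applies with $n=k$ and gives a certificate of length at most $\Pi(k)$. Consider the language
$$\mathcal L:=\{(1^k,q):\ q\in\mathbb Q,\text{ and some certificate of length}\le\Pi(k)\text{ has value}\le q\}.$$
By Proposition 3.1.2, $\mathcal L$ belongs to NP. Membership is monotone in $q$. It fails for $q<L$ by Proposition 3.1.1, and it holds for $k\ge n_0$ and $q\ge L+4\cdot2^{-k}$.

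Given $n\ge1$, put $k:=\max(n_0,n+3)$. Bisection on $[0,1]$ uses $k$ queries to find the least $q\in2^{-k}\mathbb Z$ with $(1^k,q)\in\mathcal L$. This number satisfies
$$L\le q\le L+5\cdot2^{-k}\le L+2^{-n}.$$

Without an oracle, each query can be answered by testing all strings of length at most $\Pi(k)$ in turn. This takes space $n^{O(1)}$ and time $2^{n^{O(1)}}$. ∎

**Remark 3.3.1.** Two gaps remain. First, Theorem 1.2.1 gives a polynomial-time algorithm only if $\mathrm P=\mathrm{NP}$. Second, the excision in Lemma 2.1.1 uses the fact that $\Omega$ is a plane domain, so the proof does not cover Bloch's constant. Also, the bound $M^J$ in Proposition 2.2.2 is far too large for numerical use, and we claim no new digits of $L$. □

## Appendix A. Hyperbolic Metrics near a Puncture

*Proof of Lemma 3.0.1.* Consider the component of $\mathbb C\smallsetminus E$ that contains $D(a,\delta)\smallsetminus\{a\}$. Its covering space associated with a small loop about the isolated boundary point $a$ is a punctured disc. The inclusion of $D(a,\delta)\smallsetminus\{a\}$ lifts to this covering. The lift extends to a univalent map $h:D(a,\delta)\to\mathbb D$ with $h(a)=0$, and
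$$\lambda_E=\frac{|h'|}{2|h|\,\Lambda},\qquad\Lambda:=\log\frac1{|h|}.$$

Put $X:=(z-a)h'/h$ and $Y:=(z-a)h''/h'$. Differentiation gives
$$1+\langle z-a,\nabla\log\lambda_E\rangle-2r\lambda_E=\operatorname{Re}Y-\operatorname{Re}(X-1)+\frac{\operatorname{Re}X-|X|}\Lambda.\tag{A.1}$$

Let $t:=r/\delta\le1/10$. The classical distortion inequalities for univalent functions [7, Chaps. 2–3] state that
$$|Y|\le\frac{4t+2t^2}{1-t^2},\qquad|\log X|\le\log\frac{1+t}{1-t}.$$
Hence $|Y|\le5t$ and $|X-1|\le2t/(1-t)\le3t$. In particular $\operatorname{Re}X>0$, so
$$0\le|X|-\operatorname{Re}X\le|\operatorname{Im}X|\le3t.$$
The Schwarz lemma gives $|h|\le t$, whence $\Lambda>1$. The right-hand side of Eq. A.1 therefore has modulus at most $5t+3t+3t=11t$. ∎
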